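\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ou}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Tm}{\mathrm{TM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Gaussian characterization of uniform robust mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simultaneous estimation of the means of a class of functions from heavy-tailed data, and give a necessary and sufficient condition for a distribution-free sub-Gaussian guarantee. Suppose that, for every finitely supported law $Q$, the Gaussian limit of the empirical process is bounded with probability $1/2$ by $\gamma\sigma_Q(f)+\|H\|_{L_2(Q)}$ for all $f$ in the class. Here $\sigma_Q(f)$ is the standard deviation of $f$, $\gamma$ is a number and $H$ is a function. We prove that the trimmed mean then obeys the same bound, up to an absolute constant, for every distribution with finite variances, at finite sample size, with sub-Gaussian deviations and under adversarial contamination. If the condition fails, no estimator obeys the bound, even asymptotically. No envelope, moment equivalence or knowledge of the covariance is needed. As an application we determine, for every set of directions in $\R^d$, the minimax error of estimating the projections of the mean, each on the scale of its own standard deviation.
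\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be independent observations with law $P$ on a measurable space $S$, and let $\F$ be a class of real functions on $S$. We want to estimate all the means $Pf=\E f(X_1)$, $f\in\F$, from this one sample. The task underlies risk minimization and the estimation of multivariate means. If the variables $f(X_1)$ have only two moments, the sample mean $P_Nf$ is unreliable, and it is replaced by a robust estimator such as the median of means or Catoni's estimator \cite{catoni}. Minsker \cite{minsker} studied a family containing versions of both. He proved that, after suitable tuning, its uniform error is at most
\begin{equation}\label{eq:old}
C\Big(\E\sup_{f\in\F}|P_Nf-Pf|+\sup_{f\in\F}\sigma_P(f)\sqrt{\frac sN}\Big)
\end{equation}
with probability at least $1-2e^{-s}$, where $\sigma_P(f)$ is the standard deviation of $f(X_1)$. Related bounds were obtained for general norms by Lugosi and Mendelson \cite{lm-norms}, and for the trimmed mean by Oliveira and Resende \cite{or}.

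The second term in \eqref{eq:old} is the one that Gaussian data would produce. The first is the risk of the sample mean, so it still feels the heavy tails. It is infinite unless the centered class has an integrable envelope, and every $f$ pays it in full, however small its variance. The natural benchmark is instead $G_P/\sqrt N$, where $G_P$ is the Gaussian process in the central limit theorem. Bartl and Mendelson \cite{bm} reach this benchmark under a moment equivalence, provided that the $L_2(P)$ distances in the class are known up to constants. Aden-Ali et al.\ \cite{aden} show that it cannot be reached in general, even when the covariance is known. Thus some bounds on the Gaussian limit carry over to heavy-tailed samples and others do not.

We settle this question for all bounds of the form $\gamma\sigma_P(f)+\|H\|_{L_2(P)}$, with an arbitrary number $\gamma$ and an arbitrary function $H$. This form covers the sub-Gaussian bound in Hilbert space and its direction-dependent refinement, localized entropy bounds, and affine invariant bounds for structured sets of directions. Up to absolute constants, the following three statements are equivalent for every class $\F$.
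\begin{enumerate}
\item[(i)] The Gaussian limit satisfies the bound for every finitely supported law.
\item[(ii)] Some estimator satisfies the bound, divided by $\sqrt N$, on every finite subset of $S$ when $N$ is large enough.
\item[(iii)] The trimmed mean satisfies the bound, divided by $\sqrt N$, for \emph{every} law with finite variances, as soon as $N\ge C(\gamma^2+1)$. Confidence $1-e^{-s}$ and $\Ou$ adversarial outliers only change $\gamma^2$ to $\gamma^2+s+\Ou$.
\end{enumerate}
Statements (i) and (ii) concern limits and bounded random variables. Statement (iii) concerns finite samples and heavy tails. The equivalence is a counterpart, for unbounded classes and robust estimators, of the Gaussian characterization of uniform Donsker classes due to Gin\'e and Zinn \cite{gz}.

\subsection{Notation and organization of the paper.}

The letters $c,C,C_1,\dots$ denote positive absolute constants; $c$ and $C$ may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. The Euclidean norm is $|\cdot|$, the $L_p(Q)$ norm is $\|\cdot\|_{p,Q}$, and $\sigma_Q(f)=\|f-Qf\|_{2,Q}$. The symbols $g_j$ denote independent standard normal variables, independent of the data, and $g$ is the vector they form. All functions are measurable, $\F$ is countable, and $0/0=0$.

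Section \ref{sec:construction} defines the estimator, states the main results and compares them with earlier work. Section \ref{sec:outliers} treats outliers and the mean of a random vector. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:supp} collects three auxiliary lemmas.

\section{The estimator and the Gaussian condition.}\label{sec:construction}

For $z\in\R^N$ with order statistics $z_{(1)}\le\dots\le z_{(N)}$ and an integer $k<N/2$, put
\[
\Tm_k(z)=\frac1{N-2k}\sum_{i=k+1}^{N-k}z_{(i)},\qquad
\wh\theta_k(f)=\Tm_k\big(f(X_1),\dots,f(X_N)\big).
\]
This estimator is permutation invariant and needs no scale parameter. It depends on $\F$ only through the choice of $k$.

For a finitely supported probability measure $Q$ on $S$, let
\[
G_Q(f)=\sum_x\sqrt{Q\{x\}}\;g_x\,\big(f(x)-Qf\big).
\]
This is the limit of $\sqrt N(P_Nf-Qf)$ for samples from $Q$.

\begin{definition}
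Let $\gamma\ge0$ and $H:S\to[0,\infty)$. The pair $(\gamma,H)$ is a \emph{Gaussian bound} for $\F$ if, for every finitely supported probability measure $Q$,
\begin{equation}\label{eq:gb}
\Pr\Big(|G_Q(f)|\le\gamma\,\sigma_Q(f)+\|H\|_{2,Q}\ \text{ for all }f\in\F\Big)\ge\frac12 .
\end{equation}
\end{definition}

The function $H$ need not dominate the class. For example, if $\F$ lies in a linear space of dimension $d$, then $(\sqrt{2d},0)$ is a Gaussian bound.

\subsection{Main results.}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $(\gamma,H)$ be a Gaussian bound for $\F$, and let $P$ be any law such that $\F\cup\{H\}\subset L_2(P)$. Let $s\ge1$ and $C(\gamma^2+s)\le k\le N/4$. Then, with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:main}
\big|\wh\theta_k(f)-Pf\big|\le C\Big(\sigma_P(f)\sqrt{\frac kN}+\frac{\|H\|_{2,P}}{\sqrt N}\Big)\qquad\text{for all }f\in\F .
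\end{equation}
\end{theorem}

The converse holds with no loss in the constants. It is a consequence of the local asymptotic minimax theorem.

\begin{theorem}\label{th:converse}
Let $\gamma\ge0$ and $H:S\to[0,\infty)$. Suppose that for every finite $S_0\subset S$ there are estimators $\widetilde\theta_N$, which may depend on $S_0,\F,\gamma$ and $H$, such that for all large $N$ and all $P$ supported on $S_0$,
\[
\Pr\Big(\sqrt N\,\big|\widetilde\theta_N(f)-Pf\big|\le\gamma\,\sigma_P(f)+\|H\|_{2,P}\ \text{ for all }f\in\F\Big)\ge\frac12 .
\]
Then $(\gamma,H)$ is a Gaussian bound for $\F$.
\end{theorem}

Together the theorems say that the trimmed mean matches every guarantee of this form that any estimator can offer. The constant in our proof of Theorem \ref{th:main} is very large, and we make no attempt to optimize it.

\begin{remark}
The estimator does not use $H$, so $H$ may be chosen to suit the unknown $P$. The best choice has an intrinsic description. Let $W(Q)$ be the smallest number $r\ge0$ that can replace $\|H\|_{2,Q}$ in \eqref{eq:gb}. Then $(\gamma,H)$ is a Gaussian bound exactly when the linear function $Q\mapsto QH^2$ dominates $W^2$. If $S$ is finite and $P$ has full support, the infimum of $\|H\|_{2,P}^2$ is therefore the least concave majorant of $W^2$, evaluated at $P$. In this sense a Gaussian bound is attainable whenever its square is concave in the distribution.
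\end{remark}

\subsection{Discussion and comparison with existing bounds.}

The proofs of \eqref{eq:old} truncate the functions and then remove the truncation with the contraction principle. The second step is what brings back the risk of the sample mean. Under \eqref{eq:gb} this step is not available. On a given sample, \eqref{eq:gb} controls $f$ only relative to its empirical standard deviation. A single huge value can dominate that quantity and hide the behavior of $f$ at all other points, including many other large values.

The main step of our proof (Lemma \ref{lem:count}) shows that a Gaussian bound nevertheless limits the number of large values, uniformly over the class. We realize each observation as the point that carries the largest Gaussian multiplier in a block of auxiliary points. The blocks have random sizes and weights, so that large values of every order of magnitude are brought to a common scale. A function with too many large values would then violate \eqref{eq:gb}. The argument is phrased through offset processes, which were introduced for the square loss by Liang, Rakhlin and Sridharan \cite{lrs}. The reduction of the trimmed mean to a count and a truncated sum follows \cite{lm-trim,or}.

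Neither of \eqref{eq:old} and \eqref{eq:main} implies the other. The first can exploit special features of $P$ for classes that have no Gaussian bound. The second can be finite when \eqref{eq:old} is infinite, and it gives each function its own variance. Unlike \cite{bm}, Theorem \ref{th:main} uses no information about $P$. It does not bound the error by $\E\sup_f|G_P(f)|/\sqrt N$ at the true $P$ alone, which is impossible in general \cite{aden}.

Consider two examples. First, let $\F$ have an envelope $M$, and suppose that for all finitely supported $Q$ and $\eps\in(0,1]$ it can be covered by $(A/\eps)^d$ balls of radius $\eps\|M\|_{2,Q}$ in $L_2(Q)$, where $A\ge e$ and $d\ge1$. Fix $\delta\in(0,1]$. By Lemma \ref{lem:entropy} and Theorem \ref{th:main}, for a suitable $k\asymp d\log(A/\delta)+s$ and $N\ge4k$,
\[
|\wh\theta_k(f)-Pf|\le C\big(\sigma_P(f)+\delta\|M\|_{2,P}\big)\sqrt{\frac{d\log(A/\delta)+s}{N}}\qquad\text{for all }f\in\F
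\]
with probability at least $1-e^{-s}$. The local maximal inequality for the sample mean \cite{cck} has an additional term involving $\max_iM(X_i)$, which may dominate when $M$ has only two moments. Covering numbers are inherited by truncated classes, so this example is also within reach of standard tools. That argument does not apply to the sets of directions in Section \ref{sec:vector}.

Second, let $\{L_\vartheta\}$ be a countable family of loss functions whose risk $PL_\vartheta$ is minimized at $\vartheta_*$, and put $\mathcal E(\vartheta)=P(L_\vartheta-L_{\vartheta_*})$. Assume that $(\gamma,H)$ is a Gaussian bound for $\{L_\vartheta-L_{\vartheta_*}\}$ and that $\sigma_P^2(L_\vartheta-L_{\vartheta_*})\le B\,\mathcal E(\vartheta)$. Following the min-max construction of \cite{ll}, let $\wh\vartheta$ minimize $\sup_{\vartheta'}\wh\theta_k(L_\vartheta-L_{\vartheta'})$ up to an additive error $Bk/N$. On the event in Theorem \ref{th:main},
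\[
\big|\wh\theta_k(L_\vartheta-L_{\vartheta_*})-\mathcal E(\vartheta)\big|\le\tfrac12\mathcal E(\vartheta)+r\quad\text{for all }\vartheta,\qquad r=C\Big(\frac{Bk}N+\frac{\|H\|_{2,P}}{\sqrt N}\Big).
\]
Since $\wh\theta_k$ is odd, the criterion is at most $r$ at $\vartheta_*$. Hence $\mathcal E(\wh\vartheta)\le4r+2Bk/N$. So Gaussian bounds also give fast rates for unbounded losses.

\section{Contamination with outliers.}\label{sec:outliers}

Now suppose that an adversary inspects the sample and replaces at most $\Ou$ observations by arbitrary points, and that $\wh\theta_k$ is computed from the result. This includes the model of \cite{minsker}, in which outliers are added to the sample. We also allow infinite variances, although the condition on $\F$ stays the same.

\begin{theorem}\label{th:outliers}
There is an absolute constant $C$ such that the following holds for every Gaussian bound $(\gamma,H)$ for $\F$, every law $P$ and every $s\ge1$.
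\begin{enumerate}
\item[(a)] Let $p\in[1,2]$, $\F\cup\{H\}\subset L_p(P)$ and $C(\gamma^2+s+\Ou)\le k\le N/4$. With probability at least $1-e^{-s}$,
\[
|\wh\theta_k(f)-Pf|\le C\Big(\|f-Pf\|_{p,P}+\frac{\|H\|_{p,P}}{\sqrt k}\Big)\Big(\frac kN\Big)^{1-1/p}\qquad\text{for all }f\in\F .
\]
\item[(b)] Let $q>2$, $\nu_q=\sup_f\|f-Pf\|_{q,P}<\infty$, $\sigma=\sup_f\sigma_P(f)$, $H\in L_2(P)$ and $C(\gamma^2+s)+\Ou\le k\le N/4$. With probability at least $1-e^{-s}$,
\[
\sup_{f\in\F}|\wh\theta_k(f)-Pf|\le C\Big(\sigma\sqrt{\frac{\gamma^2+s}N}+\frac{\|H\|_{2,P}}{\sqrt N}+\nu_q\Big(\frac kN\Big)^{1-1/q}\Big).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{th:main} is part (a) with $p=2$ and $\Ou=0$. The exponents $1-1/p$ and $1-1/q$ of the proportion of outliers cannot be improved, even for one function \cite{minsker,or}.

\subsection{Projections of the mean of a random vector.}\label{sec:vector}

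Let $S=\R^d$, let $\mu$ be the mean of $P$, and identify a vector $v$ with the function $\ip v\cdot$. Fix a set $T\subset\R^d$ containing a nonzero vector. Let $\mathfrak M(T,N,s,\Ou)$ be the infimum of all $r$ for which some estimator satisfies
\[
\Pr\Big(|\widetilde\theta(v)-\ip v\mu|\le r\,\sigma_P(v)\ \text{ for all }v\in T\Big)\ge1-e^{-s}
\]
for every $P$ with finite covariance and every adversary. The covariance is unknown and unrestricted, and $\widetilde\theta$ need not be linear in $v$. Define
\[
\gamma(T)=\sup_{A\in\R^{d\times d}}\E\sup_{v\in T}\frac{|\ip g{Av}|}{|Av|},
\]
the largest Gaussian width of the set of directions in a linear image of $T$.

\begin{corollary}\label{cor:cone}
For every such $T$, every $s\ge2$ and every $N\ge C(\gamma^2(T)+s+\Ou)$,
\[
\mathfrak M(T,N,s,\Ou)\asymp\sqrt{\frac{\gamma^2(T)+s+\Ou}N}.
\]
The trimmed mean attains the upper bound. For $\Ou=0$, the lower bound already holds for Gaussian data with a known covariance.
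\end{corollary}

The proof is in Section \ref{sec:proof-cone}. The closest earlier result is due to Depersin \cite{depersin}, who bounds the error of median-of-means estimators by the VC dimension of the half-spaces defined by $T$. Lemma \ref{lem:vc} shows that $\gamma^2(T)$ is never larger than that dimension, up to constants, and that it can be exponentially smaller.

The next statement illustrates the role of $H$.

\begin{corollary}\label{cor:hilbert}
Let $P$ be a law on a separable Hilbert space with a finite second moment, mean $\mu$ and covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Let $r\ge0$ be an integer, $s\ge1$ and $C(r+s+\Ou)\le k\le N/4$. With probability at least $1-e^{-s}$,
\[
|\wh\theta_k(v)-\ip v\mu|\le C\Big(\sigma_P(v)\sqrt{\frac kN}+\sqrt{\frac{\sum_{j>r}\lambda_j}N}\Big)\qquad\text{for all }|v|\le1 .
\]
\end{corollary}

\begin{proof}
Let $Q$ be finitely supported, with covariance eigenvalues $\lambda_j(Q)$. Expand $G_Q$ in the corresponding eigenbasis and apply the Cauchy--Schwarz inequality to the first $r$ terms and to the rest. For $|v|\le1$,
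\[
|G_Q(v)|\le\Big(\sum_{j\le r}g_j^2\Big)^{1/2}\sigma_Q(v)+\Big(\sum_{j>r}\lambda_j(Q)g_j^2\Big)^{1/2}.
\]
For any affine subspace $V$ of dimension at most $r$ we have $\sum_{j>r}\lambda_j(Q)\le\|\mathrm{dist}(\cdot,V)\|_{2,Q}^2$. By Markov's inequality, $(2\sqrt r,\,2\,\mathrm{dist}(\cdot,V))$ is a Gaussian bound. Let $V$ pass through $\mu$ and be spanned by the first $r$ eigenvectors for $P$. Apply Theorem \ref{th:outliers}(a) to a countable dense subset of the unit ball, and extend the inequality by continuity in $v$.
\end{proof}

For $r=0$, a point whose projections best fit $\wh\theta_k$ has the sub-Gaussian error of \cite{lm-sub,lm-trim}. For $r\asymp s$ we get the direction-dependent accuracy of \cite{lm-dir}. That paper produces a single vector under a moment equivalence. Here the estimates are given direction by direction, and no such assumption is made.

\section{Proofs.}\label{sec:proofs}

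We use three standard facts.

\begin{fact}[Gaussian concentration \cite{lt}]\label{f:conc}
Let $Z$ be a $1$-Lipschitz function of $g$, with median $m$. Then $\Pr(Z>m+x)\le e^{-x^2/2}$ for $x\ge0$, and $|\E Z-m|\le1$.
\end{fact}

\begin{fact}[Symmetrization, contraction and comparison of multipliers {\cite[Chapters 4 and 6]{lt}}]\label{f:sym}
Let $\mathcal U$ be a countable, uniformly bounded class of functions, let $\psi$ be $1$-Lipschitz with $\psi(0)=0$, and let $a>0$. Then
\[
\E\exp\Big(a\sup_{u\in\mathcal U}\sum_{i=1}^N\big(\psi(u(X_i))-P\psi(u)\big)\Big)\le\E\exp\Big(a\sqrt{2\pi}\,\sup_{u\in\mathcal U}\sum_{i=1}^Ng_iu(X_i)\Big).
\]
\end{fact}

\begin{fact}[Gaussian and local asymptotic minimax bounds {\cite[Proposition 8.6 and Theorem 8.11]{vdv}}]\label{f:lam}
Let $D\subset\R^m$ be closed, convex and symmetric.
\begin{enumerate}
\item[(a)] Let $Y\sim N(\mu,\Sigma)$ with $\Sigma$ known and invertible, and let $L$ be a matrix. Every randomized estimator $\widetilde\theta$ of $L\mu$ satisfies $\sup_\mu\Pr(\widetilde\theta-L\mu\notin D)\ge\Pr(L(Y-\mu)\notin D)$.
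\item[(b)] Let $Q$ be finitely supported and let $\mathbf f=(f_1,\dots,f_m)$. For any estimators $\widetilde\theta_N$,
\[
\sup_I\,\liminf_{N\to\infty}\,\max_{\nu\in I}\ \Pr\nolimits_{P=Q+\nu/\sqrt N}\big(\sqrt N(\widetilde\theta_N-P\mathbf f)\notin D\big)\ge\Pr\big(G_Q(\mathbf f)\notin D\big),
\]
where $I$ ranges over finite sets of signed measures of total mass zero on the support of $Q$.
\end{enumerate}
\end{fact}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:outliers}.}

Fix $p\in[1,2]$ and $t\ge\max(1,\gamma^2)$. Given scales $\Delta_f\ge\Delta_0>0$, define
\[
y_f=\frac{f-Pf}{\Delta_f},\qquad\Y=\{\pm y_f:\ f\in\F\},\qquad h=\frac H{\Delta_0\sqrt t}.
\]
The scales will be chosen so that
\begin{equation}\label{eq:moments}
P|y|^p\le\frac tN\quad\text{for all }y\in\Y,\qquad Ph^p\le\frac tN .
\end{equation}
For $u\in\R$ and $w\ge0$ put
\[
\kappa(u)=\min(u^2,1),\qquad\chi(u,w)=u\,I\{|u|\le2,\ w\le1\},
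\]
and let $\bar y(x)=\chi(y(x),h(x))$. Note that $\kappa(u)\le|u|^p$. The theorems follow from the next statement.

\begin{proposition}\label{prop}
There is an absolute constant $C_1$ such that the following holds under \eqref{eq:moments}, for every fixed $\rho\ge0$. With probability at least $1-e^{-t}$, all $y\in\Y$ satisfy
\begin{gather}
\#\{i:\ \bar y(X_i)\ne y(X_i)\}\le C_1t,\qquad\Big|\sum_{i=1}^N\bar y(X_i)\Big|\le C_1t,\label{eq:p1}\\
\sum_{i=1}^N\big(|\bar y(X_i)|-\rho\big)_+\le N\,P(|y|-\rho)_++C_1t.\label{eq:p2}
\end{gather}
\end{proposition}

We first deduce Theorem \ref{th:outliers}, and then prove the proposition through three lemmas. Let $\eps>0$.

For (a), take $t=k/(C_1+1)$. If $C$ is large, then $t\ge\max(1,\gamma^2,s,\Ou)$. The scales
\[
\Delta_0=\Big(\frac{\|H\|_{p,P}}{\sqrt t}+\eps\Big)\Big(\frac Nt\Big)^{1/p},\qquad\Delta_f=\Delta_0+\|f-Pf\|_{p,P}\Big(\frac Nt\Big)^{1/p}
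\]
satisfy \eqref{eq:moments}. On the event \eqref{eq:p1}, the values of $y_f$ on the contaminated sample differ from $z_i=\bar y_f(X_i)$ in at most $C_1t+\Ou\le k$ positions, and $|z_i|\le2$. The trimmed mean is affine equivariant, so Lemma \ref{lem:trim} gives
\[
|\wh\theta_k(f)-Pf|\le\frac{2\Delta_f}N(C_1t+4k)\le\frac{10\,k\,\Delta_f}N .
\]
This is the claimed bound with an extra term $C\eps$, uniformly in $f$. The events on which this bound holds decrease as $\eps\downarrow0$, and (a) follows.

For (b), take $p=2$, $t=\gamma^2+s$, and the common scale
\[
\Delta_f=\Delta_0=\Big(\sigma+\frac{\|H\|_{2,P}}{\sqrt t}+\eps\Big)\sqrt{\frac Nt}.
\]
Let $\rho=\nu_q(N/k)^{1/q}/\Delta_0$. Since $(|u|-\rho)_+\le|u|^q/\rho^{q-1}$, we have $N\,P(|y|-\rho)_+\le k\rho$; this is trivial if $\nu_q=0$. By \eqref{eq:p2}, the sum of any $2k$ of the numbers $|z_i|$ is at most $3k\rho+C_1t$. As $C_1t+\Ou\le k$, Lemma \ref{lem:trim} gives
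\[
|\wh\theta_k(f)-Pf|\le\frac{2\Delta_0}N(2C_1t+3k\rho).
\]
Letting $\eps\downarrow0$ proves (b).

\medskip
The first lemma restates the Gaussian bound as an exponential inequality.

\begin{lemma}\label{lem:offset}
For all $x_1,\dots,x_m\in S$ and $a_1,\dots,a_m\ge0$,
\[
\E\exp\Big(\sup_{y\in\Y}\sum_{j=1}^m\big(g_ja_jy(x_j)-16a_j^2y^2(x_j)-16a_j^2h^2(x_j)\big)\Big)\le e^t .
\]
\end{lemma}

\begin{proof}
We may assume that $a=(a_j)\ne0$. Let $Q=|a|^{-2}\sum_ja_j^2\delta_{x_j}$, and put
\[
u_f=\big(a_j(f(x_j)-Qf)\big)_{j\le m},\qquad\eta=|a|\,\|H\|_{2,Q}/\sqrt t .
\]
The process $\ip g{u_f}$ has the law of $|a|\,G_Q(f)$, and $|u_f|=|a|\,\sigma_Q(f)$. Let
\[
Z=\sup_{f\in\F}\frac{|\ip g{u_f}|}{|u_f|+\eta}.
\]
Then $\Pr(Z\le\sqrt t)\ge1/2$ by \eqref{eq:gb}, and $Z$ is $1$-Lipschitz in $g$. By Fact \ref{f:conc}, $\xi=(Z-\sqrt t)_+$ satisfies $\Pr(\xi>x)\le e^{-x^2/2}$.

The vector $w_f=(a_j(f(x_j)-Pf))_{j\le m}$ is the sum of $u_f$ and a multiple of $a$, and $u_f\perp a$. With $g_0=\ip ga/|a|$ and $Z'=Z+|g_0|$, it follows that
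\[
|\ip g{w_f}|\le Z'\,(|w_f|+\eta).
\]
Put $v=w_f/\Delta_f=(a_jy_f(x_j))_j$ and $w=(a_jh(x_j))_j$. Since $\eta/\Delta_f\le\eta/\Delta_0=|w|$,
\[
|\ip gv|\le Z'(|v|+|w|)\le\frac{Z'^2}{32}+16|v|^2+16|w|^2 .
\]
So the supremum in the lemma is at most $Z'^2/32\le3(t+\xi^2+g_0^2)/32$. Both $\E e^{3\xi^2/16}$ and $\E e^{3g_0^2/16}$ are at most $8/5$. By the Cauchy--Schwarz inequality, the expectation in the lemma is at most $\frac85e^{3t/32}\le e^t$.
\end{proof}

The penalty in Lemma \ref{lem:offset} is quadratic, so one large value makes the inequality useless. Since the lemma holds for all weights, we can switch off such a value at a bounded cost.

\begin{lemma}\label{lem:capped}
For all $x_1,\dots,x_m\in S$ and $a_1,\dots,a_m\ge0$,
\[
\E\exp\Big(\sup_{y\in\Y}\sum_{j=1}^m\Big(\frac{g_j}2\,\chi\big(a_jy(x_j),a_jh(x_j)\big)-32\kappa\big(a_jy(x_j)\big)-32\kappa\big(a_jh(x_j)\big)\Big)\Big)\le e^t .
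\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be independent and uniform on $\{0,1\}$. Apply Lemma \ref{lem:offset} with the weights $a_jb_j$ and average over $b$. Moving this average inside the supremum can only decrease the left side. Writing $u_j=a_jy(x_j)$ and $w_j=a_jh(x_j)$, we get
\[
\E\sup_{y\in\Y}\prod_{j=1}^m\frac{1+\exp(g_ju_j-16u_j^2-16w_j^2)}2\le e^t .
\]
Suppose that $|u_j|\le2$ and $w_j\le1$. By the inequality between the arithmetic and geometric means, the $j$th factor is at least $\exp(g_ju_j/2-8u_j^2-8w_j^2)$. In this case $u_j^2\le4\kappa(u_j)$ and $w_j^2=\kappa(w_j)$. Otherwise $\chi(u_j,w_j)=0$ and $\kappa(u_j)+\kappa(w_j)\ge1$, and the factor is at least $1/2$. In both cases the factor is at least
\[
\exp\big(g_j\chi(u_j,w_j)/2-32\kappa(u_j)-32\kappa(w_j)\big).\qedhere
\]
\end{proof}

It remains to control the capped penalties. Define
\[
K=\sup_{y\in\Y}\sum_{i=1}^N\kappa(y(X_i)),\qquad K_0=\sum_{i=1}^N\kappa(h(X_i)).
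\]

\begin{lemma}\label{lem:count}
Under \eqref{eq:moments}, $\E\exp(K-65K_0)\le e^{Ct}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the blocks.} For $\ell=0,1,2,\dots$ and an integer $m_0\ge2$, put
\[
\pi_\ell=\frac1{(\ell+1)(\ell+2)},\qquad m_\ell=2^\ell m_0,\qquad\tau_\ell=\E\max_{j\le m_\ell}|g_j| .
\]
The numbers $\pi_\ell$ sum to one. Since $\tau_\ell\ge c\sqrt{\log m_0+\ell\log2}$, we can fix an absolute constant $m_0$ such that
\begin{equation}\label{eq:tau}
\tau_\ell\ge140+2\log(1/\pi_\ell)\qquad\text{for all }\ell\ge0 .
\end{equation}

Independently for each $i\le N$, draw a level $\ell_i$ from the law $(\pi_\ell)$. Then draw points $X_{ij}$ from $P$ and standard normal variables $g_{ij}$, $j\le m_{\ell_i}$, all independent given the level. Give each point $X_{ij}$ the weight $2^{-\ell_i}$. Let $\Xi(y)$ be the sum in Lemma \ref{lem:capped} for these points, weights and multipliers. Applying that lemma conditionally on the levels and the points gives
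\begin{equation}\label{eq:blocks}
\E\exp\Big(\sup_{y\in\Y}\Xi(y)\Big)\le e^t .
\end{equation}

Let $J_i$ be the index $j$ for which $|g_{ij}|$ is largest. Put $X_i=X_{iJ_i}$, and let $\epsilon_i$ be the sign of $g_{iJ_i}$. The indices $J_i$ do not depend on the points. Hence $X_1,\dots,X_N$ are independent with law $P$, and they are independent of the levels and the multipliers. Given all of these, the remaining points are independent with law $P$. The signs of all multipliers are independent and uniform, given their absolute values, the levels and the points. We may compute $K$ and $K_0$ from the sample $X_1,\dots,X_N$ so constructed.

\emph{Step 2: averaging over the remaining points.} Let $\mathcal G$ be the $\sigma$-field generated by $(X_i,\ell_i,\epsilon_i)_{i\le N}$, and fix $y\in\Y$. We have $\E(g_{iJ_i}\mid\mathcal G)=\epsilon_i\tau_{\ell_i}$. The terms of $\Xi(y)$ that contain the other multipliers have conditional mean zero. For the penalties, note that
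\[
m_\ell\,\kappa(2^{-\ell}u)\le m_0\,2^{\ell}\,|2^{-\ell}u|^p\le m_0|u|^p .
\]
By \eqref{eq:moments}, the remaining points in each block contribute at most $64m_0t/N$ to the conditional mean of the penalty. Since $\kappa(2^{-\ell}w)\le\kappa(w)$,
\begin{multline*}
\E(\Xi(y)\mid\mathcal G)\ge-64m_0t-32K_0\\
+\sum_{i=1}^N\Big(\frac{\epsilon_i\tau_{\ell_i}}2\,\chi\big(2^{-\ell_i}y(X_i),2^{-\ell_i}h(X_i)\big)-32\kappa\big(2^{-\ell_i}y(X_i)\big)\Big).
\end{multline*}
By Jensen's inequality, \eqref{eq:blocks} remains true when $\Xi(y)$ is replaced by this lower bound. Now move the expectation over the independent pairs $(\ell_i,\epsilon_i)$ inside the supremum. This gives
\begin{equation}\label{eq:product}
\E\Big[e^{-32K_0}\sup_{y\in\Y}\prod_{i=1}^N\Lambda\big(y(X_i),h(X_i)\big)\Big]\le e^{(1+64m_0)t},
\end{equation}
where
\[
\Lambda(u,w)=\sum_{\ell\ge0}\pi_\ell\cosh\Big(\frac{\tau_\ell}2\,\chi(2^{-\ell}u,2^{-\ell}w)\Big)\,e^{-32\kappa(2^{-\ell}u)} .
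\]

\emph{Step 3: a scalar inequality.} We claim that
\begin{equation}\label{eq:scalar}
\log\Lambda(u,w)\ge\kappa(u)-33\,\kappa(w).
\end{equation}
If $w>1$, the right side is at most $-32$, while $\Lambda\ge e^{-32}$ always.

Let $w\le1$ and $|u|\ge1$. Keep only the level $\ell$ for which $1\le2^{-\ell}|u|<2$. By \eqref{eq:tau},
\[
\Lambda(u,w)\ge\pi_\ell\cosh(\tau_\ell/2)\,e^{-32}\ge\tfrac12e^{38}\ge e .
\]

Let $w\le1$ and $|u|<1$. The function $x\mapsto\log\cosh\sqrt x$ is concave and vanishes at zero, so $\log\cosh(bu)\ge u^2\log\cosh b$ for every $b$. Apply Jensen's inequality to the sum over $\ell$, and use $\cosh\ge1$ for $\ell\ge1$. Since $\pi_0=1/2$ and $\tau_0\ge140$,
\[
\log\Lambda(u,w)\ge\tfrac12\log\cosh(\tau_0u/2)-32u^2\ge\big(\tfrac12\log\cosh70-32\big)u^2\ge u^2 .
\]
This proves \eqref{eq:scalar}. Substituting it in \eqref{eq:product} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
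Since $0\le\kappa\le1$ and $P\kappa(h)\le t/N$, we have $\E e^{K_0}\le e^{2t}$. Put
\[
\Gamma=\sup_{y\in\Y}\sum_{i=1}^Ng_i\bar y(X_i).
\]
Lemma \ref{lem:capped}, with $x_i=X_i$ and $a_i=1$, gives $\E\exp(\Gamma/2-32K-32K_0)\le e^t$. Write
\[
\Gamma/2=(\Gamma/2-32K-32K_0)+32\,(K-65K_0)+2112\,K_0 .
\]
The coefficients $1$, $32$ and $2112$ sum to $2145$. Convexity of the exponential and Lemma \ref{lem:count} therefore give $\E e^{\Gamma/4290}\le e^{Ct}$.

Apply Fact \ref{f:sym} to the class $\{\bar y:\ y\in\Y\}$, once with $\psi(u)=u$ and once with $\psi(u)=(|u|-\rho)_+$. By Markov's inequality, with probability at least $1-e^{-t}$ each of the four quantities
\[
K_0,\quad K-65K_0,\quad\sup_{y\in\Y}\sum_i\big(\bar y(X_i)-P\bar y\big),\quad\sup_{y\in\Y}\sum_i\big((|\bar y(X_i)|-\rho)_+-P(|\bar y|-\rho)_+\big)
\]
is at most $Ct$. As $|\bar y|\le|y|$, this gives \eqref{eq:p2}.

If $\bar y(X_i)\ne y(X_i)$, then $\kappa(y(X_i))+\kappa(h(X_i))\ge1$. So the count in \eqref{eq:p1} is at most $K+K_0\le Ct$. Finally, $Py=0$ and \eqref{eq:moments} imply
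\[
|P\bar y|=|P(y-\bar y)|\le P\big(|y|\,I\{|y|>1\}\big)+P(h>1)\le\frac{2t}N .
\]
The class $\{\bar y\}$ is symmetric, so the bound on $|\sum_i\bar y(X_i)|$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:converse}.}

Fix a finitely supported $Q$, and let $S_0$ be its support. Take $f_1,\dots,f_m\in\F$ and $\eps>0$, and let
\[
D=\big\{z\in\R^m:\ |z_j|\le\gamma\sigma_Q(f_j)+\|H\|_{2,Q}+\eps\ \text{ for all }j\le m\big\}.
\]
For $P=Q+\nu/\sqrt N$ with $\nu$ fixed, $\sigma_P(f_j)\to\sigma_Q(f_j)$ and $\|H\|_{2,P}\to\|H\|_{2,Q}$. By assumption, the probability on the left side of Fact \ref{f:lam}(b) is then at most $1/2$ for large $N$. Hence $\Pr(G_Q(\mathbf f)\in D)\ge1/2$. Let $\eps\downarrow0$, and then let $\{f_1,\dots,f_m\}$ increase to $\F$. This gives \eqref{eq:gb}.\qed

\subsection{Proof of Corollary \ref{cor:cone}.}\label{sec:proof-cone}

If $Q$ has covariance $\Sigma$, then $G_Q(v)$ has the law of $\ip g{\Sigma^{1/2}v}$ as a process in $v$. By Markov's inequality, $(2\gamma(T),0)$ is a Gaussian bound. The upper bound follows from Theorem \ref{th:outliers}(a) with $p=2$, applied to a countable dense subset of $T$, and continuity in $v$.

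For the lower bound, choose a finite set $T_0\subset T\setminus\{0\}$ and a matrix $A$ such that
\[
Z=\max_{v\in T_0}\frac{|\ip g{Av}|}{|Av|}\qquad\text{satisfies}\qquad\E Z\ge\gamma(T)/2 .
\]
After a small perturbation we may take $A$ to be invertible. Consider samples from $N(\mu,A^{\mathsf T}A)$. The sample mean is sufficient, so Fact \ref{f:lam}(a) applies. For every estimator and every $r$, the supremum over $\mu$ of the probability that the normalized error exceeds $r/\sqrt N$ is at least $\Pr(Z>r)$.

By Fact \ref{f:conc}, $\Pr(Z\ge\gamma(T)/2-1)\ge1/2>e^{-s}$. Also $Z$ dominates the absolute value of a standard normal variable, so $\Pr(Z>\sqrt s/2)>e^{-s}$ for $s\ge2$. Therefore
\[
\sqrt N\,\mathfrak M\ge\max\big(\gamma(T)/2-1,\ \sqrt s/2\big)\ge c\,\big(\gamma(T)+\sqrt s\big).
\]

Now let $\Ou\ge1$. Choose $v\in T$ and $x_0$ with $\ip v{x_0}=1$. Put $\eta=\Ou/(8N)$ and $P_\pm=(1-\eta)\delta_0+\eta\delta_{\pm x_0}$. The means of $v$ under these laws are $\pm\eta$, and $\sigma_{P_\pm}(v)\le\sqrt\eta$. With probability at least $7/8$ there are at most $\Ou$ nonzero observations, and the adversary replaces them by $0$. Under one of the two laws, the normalized error is then at least $\sqrt\eta$ with probability at least $7/16>e^{-s}$. Hence $\mathfrak M\ge\sqrt{\Ou/(8N)}$.\qed

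\section{Supplementary results.}\label{sec:supp}

\begin{lemma}\label{lem:trim}
Let $k\le N/4$, and let $z,z'\in\R^N$ differ in at most $k$ coordinates. Then
\[
|\Tm_k(z')|\le\frac2N\Big(\Big|\sum_{i=1}^Nz_i\Big|+\max_{|I|=2k}\sum_{i\in I}|z_i|\Big).
\]
\end{lemma}

\begin{proof}
The trimmed mean is nondecreasing in each coordinate. Raise the coordinates of $z'$ that differ from those of $z$ above all the others. They are then discarded, so $(N-2k)\Tm_k(z')$ is at most the sum of the $z_i$ over some $N-2k$ indices. That sum is at most the expression in parentheses, and $N-2k\ge N/2$. The same argument applies to $-z$ and $-z'$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Under the covering condition of Section \ref{sec:construction}, let $\delta\in(0,1]$ and $D=d\log(A/\delta)$. Then $(C\sqrt D,\ C\delta\sqrt D\,M)$ is a Gaussian bound for $\F$.
\end{lemma}

\begin{proof}
Fix $Q$, and take a net of radius $\delta\|M\|_{2,Q}$ with at most $e^D$ points. Let $f^\circ$ be a point of the net nearest to $f$. By the union bound, with probability at least $3/4$,
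\[
|G_Q(f^\circ)|\le C\sqrt D\,\sigma_Q(f^\circ)\le C\sqrt D\,\big(\sigma_Q(f)+\delta\|M\|_{2,Q}\big)\qquad\text{for all }f .
\]
The class $\{f-f^\circ\}$ has radius at most $\delta\|M\|_{2,Q}$, and it can be covered by $e^D(A/\eps)^d$ balls of radius $\eps\|M\|_{2,Q}$. Dudley's entropy bound \cite{lt} and Markov's inequality give $\sup_f|G_Q(f-f^\circ)|\le C\delta\sqrt D\,\|M\|_{2,Q}$ with probability at least $3/4$.
\end{proof}

\begin{lemma}\label{lem:vc}
Let $V(T)$ be the VC dimension of the half-spaces $\{x:\ip vx\ge0\}$, $v\in T$. Then $\gamma^2(T)\le C(V(T)+1)$. For every $d\ge2$ there is a set $T\subset\R^d$ with $V(T)=d$ and $\gamma^2(T)\le C\log d$.
\end{lemma}

\begin{proof}
Fix $A$, and consider the unit vectors $u_v=Av/|Av|$ with $Av\ne0$. Under the law of $A^{\mathsf T}g$, the half-spaces of $v$ and $v'$ differ on a set of measure $\angle(u_v,u_{v'})/\pi\ge|u_v-u_{v'}|/\pi$. By Haussler's packing bound \cite{haussler}, the set $\{u_v\}$ can be covered by $(C/\eps)^{C(V(T)+1)}$ balls of radius $\eps\le1$. Dudley's bound gives the first claim.

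For the second, list the elements of $\{-1,1\}^d$ as $\omega_1,\dots,\omega_{2^d}$, and put $R=2d^4$. Let $T$ consist of the vectors
\[
v_j=\big(\omega_{j,i}\,R^{\,ji}\big)_{i\le d},\qquad j\le2^d .
\]
Their half-spaces shatter the coordinate basis, so $V(T)=d$.

Let $A\ne0$ have columns $a_1,\dots,a_d$, so that $Av_j=\sum_i\omega_{j,i}R^{ji}a_i$. Call $j$ exceptional if two nonzero terms of this sum have norms whose ratio lies in $[d^{-2},d^2]$. For a given pair of columns, the ratio changes monotonically, by a factor of at least $R>d^4$, as $j$ increases by one. So there are at most $d^2$ exceptional indices. For any other $j$, the largest term exceeds the sum of the norms of the others by a factor of at least $d$. Hence $Av_j/|Av_j|$ is within $2/d$ of one of the vectors $\pm a_i/|a_i|$. It follows that
\[
\E\max_j\frac{|\ip g{Av_j}|}{|Av_j|}\le\sqrt{2\log\big(2(d^2+d)\big)}+\frac2d\,\E|g|\le C\sqrt{\log d}.\qedhere
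\]
\end{proof}

\end{document}
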